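\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\br}{\mathbb{R}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bn}{\mathbb{N}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[Orthogonal exponentials and overlap]{Orthogonal exponentials, overlap,
and a symmetric matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dutkay, Han and Jorgensen stated that if the equal-weight invariant measure
$\mu$ of an affine iterated function system (IFS) on $\br^n$ is spectral, then
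it has no overlap. We give a proof, a few lines long, that the pieces of such a
measure are mutually singular. It uses Parseval's identity once, and then the
row sums of a symmetric matrix. The printed theorem asserts more: that the
closed pieces of the attractor meet in $\mu$-null sets. We show that its
published proof relies on a translation principle which fails for general
spectral measures. We prove the stronger assertion only under additional
hypotheses, which cover integer data and absolutely continuous measures. With no
additional hypothesis we show that the closed pieces meet in nowhere dense sets,
and this suffices for the application to Bernoulli convolutions.
\end{abstract}
\maketitle \tableofcontents

\section{Introduction}\label{intr}

For $\lambda\in\br^n$ write $e_\lambda(x):=e^{2\pi i\lambda\cdot x}$. We study
how an orthogonal basis of such functions forces the pieces of a self-affine
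measure apart.

\begin{definition}
A Borel probability measure $\mu$ on $\br^n$ is {\it spectral}, with
{\it spectrum} $\Lambda\subset\br^n$, if $\{e_\lambda\,|\,\lambda\in\Lambda\}$
is an orthonormal basis of $L^2(\mu)$.
\end{definition}

\begin{definition}\label{defifs}
Fix an expansive real $n\times n$ matrix $R$ and a set $B\subset\br^n$ of
$N\geq2$ digits, and put $\tau_b(x):=R^{-1}(x+b)$. By \cite{Hut81} there are a
unique nonempty compact set $X$ (the {\it attractor}) and a unique Borel
probability measure $\mu$ (the {\it invariant measure}) such that
$$X=\bigcup_{b\in B}\tau_b(X),\qquad \mu=\sum_{b\in B}\mu_b,\quad
\mbox{where }\mu_b:=\frac1N\,\mu\circ\tau_b^{-1}.$$
The support of $\mu$ is $X$. We distinguish two meanings of ``no overlap'':
\begin{gather}
\mu_b\mbox{ and }\mu_c\mbox{ are mutually singular},\quad(b\neq c);
\tag{W}\label{W}\\
\mu(\tau_b(X)\cap\tau_c(X))=0,\quad(b\neq c).\tag{S}\label{S}
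\end{gather}
Clearly \eqref{S} implies \eqref{W}.
\end{definition}

The main theorem of Dutkay, Han and Jorgensen \cite[Theorem 3.4]{DHJ09} states
that a spectral invariant measure satisfies \eqref{S}. Their proof extends $\mu$
to a measure invariant under the group generated by $B$, and then pushes the
overlap to infinity by induction. Both steps depend on
\cite[Proposition 2.2]{DHJ09}, which is false as stated (Example \ref{exa}).

Later work treats the two conditions separately. Deng and Chen \cite{DC21}
proved the weak form \eqref{W} for spectral measures; see also
\cite[Section 2]{ALW26}. The shortest proof we know is that of Li and Wu
\cite[Section 2.1]{LW26}. It compares densities for words of every length,
applies a chain rule and the zero--one law, and then separates the digits one at
a time. Both papers also show that the weights must be equal, which here, as in
\cite[Theorem 3.4]{DHJ09}, is a hypothesis. Wang and Tang \cite{WT26a,WT26b}
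obtain \eqref{W} from the existence of a frame measure; their proof on the line
uses the ergodic theorem. As for \eqref{S}, it follows from the open set
condition. That condition has been derived from spectrality for integer data
\cite{DC21}, on the line \cite{OSC26}, and, by a long arithmetic argument, in
the plane \cite{LW26}. We know of no complete proof of \eqref{S} for general
real data when $n\geq3$.

For a spectral invariant measure, in any dimension, we prove the following.
(1) Condition \eqref{W} holds (Theorem \ref{thmain}). The proof stays at the
first level of the IFS and involves no iteration; this is the simplification we
offer. (2) The closed pieces $\tau_b(X)$ meet in nowhere dense subsets of $X$.
(3) Condition \eqref{S} holds if $\mu$ is absolutely continuous, or if the digit
expansions satisfy a weak discreteness condition. (4) Condition \eqref{S} is
equivalent to a special case of the translation principle assumed in
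\cite{DHJ09}.

{\it We do not prove \eqref{S} in general, so we fall short of the theorem as
printed in \cite{DHJ09}.} Results (1) and (2) do recover both applications made
of it there.

Section \ref{seclt} contains the one fact about translations that we need,
together with the counterexample. Section \ref{secifs} contains the proofs of
(1)--(4).

\section{Local translations}\label{seclt}

Translating a measure changes only the phase of its Fourier transform. This
observation underlies the local translations of \cite{DHJ09}, and it was applied
to densities by Dutkay and Lai \cite{DL14}.

\begin{lemma}\label{lemtr}
Let $\mu$ be a spectral measure and let $F,G\in L^2(\mu)$. If the measure
$G\,d\mu$ is a translate of the measure $F\,d\mu$, then $\|F\|=\|G\|$.
\end{lemma}

\begin{proof}
If the translation is by $t$, then
$\langle G,e_\lambda\rangle=e^{-2\pi i\lambda\cdot t}\langle F,e_\lambda\rangle$
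for every $\lambda$. Apply Parseval's identity.
\end{proof}

In \cite[Proposition 2.2]{DHJ09} it is asserted, for every compactly supported
spectral measure, that
\begin{equation}\label{eqlt}
\mu(O+t)=\mu(O)\quad\mbox{whenever $O$ is Borel and }O,\,O+t\subset\supp\mu.
\end{equation}
But a translate of a part of $\mu$ can lie in the closed support and still be
singular to $\mu$.

\begin{example}\label{exa}
Take a Borel set $A\subset[0,1)$ such that $A$ and $A':=[0,1)\setminus A$ both
have positive Lebesgue measure in every subinterval of $[0,1)$. Let $\mu$ be
Lebesgue measure on $A\cup(A'+1)$. This set is congruent to $[0,1)$ modulo
$\bz$, so $\bz$ is a spectrum for $\mu$. The support of $\mu$ is $[0,2]$, which
contains $A$ and $A+1$. However, $\mu(A)>0=\mu(A+1)$.
\end{example}

The example refutes \eqref{eqlt} as a property of spectral measures. It does not
refute the theorem about IFSs.

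\section{Affine IFSs}\label{secifs}

From now on $X$, $\mu$ and $\mu_b$ are as in Definition \ref{defifs}.

\begin{theorem}\label{thmain}
If $\mu$ is spectral, then the measures $\mu_b$, $b\in B$, are mutually singular.
\end{theorem}

\begin{proof}
Choose $u\in\br^n$ so that the numbers $u\cdot b$ are distinct, and let
$u\cdot b_0$ be the largest. After multiplying $u$ by a large constant we have
\begin{equation}\label{eqdom}
e^{u\cdot b_0}>\sum_{b\neq b_0}e^{u\cdot b}.
\end{equation}
Let $f_b:=d\mu_b/d\mu$, so that $f_b\geq0$ and $\sum_bf_b=1$. Let
$h(x):=e^{u\cdot Rx}$, so that $h(\tau_bx)=e^{u\cdot b}e^{u\cdot x}$. Consider
the symmetric matrix with nonnegative entries
$$I_{bc}:=\int f_bf_c\,h\,d\mu,\quad(b,c\in B).$$
Its row sums are
$$\sum_cI_{bc}=\int h\,d\mu_b=\beta e^{u\cdot b},\quad\mbox{where }
\beta:=\frac1N\int e^{u\cdot x}\,d\mu(x).$$

To find its diagonal, put $F_b:=e^{-u\cdot b/2}h^{1/2}f_b$. The measure
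$F_b\,d\mu$ is the image under $\tau_b$ of $\frac1Ne^{u\cdot x/2}\,d\mu(x)$, and
the maps $\tau_b$ differ by translations. By Lemma \ref{lemtr},
$\alpha:=\|F_b\|^2$ does not depend on $b$. Thus $I_{bb}=\alpha e^{u\cdot b}$,
and
$$r_b:=\sum_{c\neq b}I_{bc}=(\beta-\alpha)e^{u\cdot b}\geq0.$$
By symmetry,
$$r_{b_0}=\sum_{b\neq b_0}I_{bb_0}\leq\sum_{b\neq b_0}r_b.$$
In view of \eqref{eqdom}, this forces $\beta=\alpha$. So $I_{bc}=0$ for
$b\neq c$, that is, $f_bf_c=0$ $\mu$-a.e.
\end{proof}

\begin{remark}
Selecting an extreme digit with a linear functional is an idea from
\cite[Lemma 3.6]{DHJ09}. Parseval's identity is applied to the images of
$g\,d\mu$, for arbitrary bounded $g$, in \cite[Section 2.1]{LW26}. What we add is
that one real exponential $g$ is enough, because of the symmetry of $(I_{bc})$.
\end{remark}

{\bf Notations:} For a word $v=v_1\dots v_k\in B^k$ let
$\tau_v:=\tau_{v_1}\circ\dots\circ\tau_{v_k}$. Then
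$$\tau_v(x)=R^{-k}(x+d_v),\qquad d_v:=\sum_{i=1}^kR^{k-i}v_i,$$
and we put $B_k:=\{d_v\,|\,v\in B^k\}$. For $\omega\in B^{\bn}$ and $j\geq0$ let
$x_j=x_j(\omega):=\sum_{i\geq1}R^{-i}\omega_{j+i}$, so that
$x_{j-1}=\tau_{\omega_j}(x_j)$. We call $\omega$ a {\it coding} of $x_0$. The
codings of a point of $X$ form a nonempty compact set. Under the uniform product
measure on $B^{\bn}$, every $x_j$ has distribution $\mu$.

\begin{corollary}\label{corE}
If $\mu$ is spectral, there is a Borel set $E\subset X$ with $\mu(E)=1$ such that
the sets $\tau_b(E)$ are pairwise disjoint subsets of $E$. In particular the map
$v\mapsto d_v$ is injective on each $B^k$.
\end{corollary}

\begin{proof}
Take disjoint Borel sets $A_b$ carrying the measures $\mu_b$. The set
$E_0:=X\cap\bigcap_b\tau_b^{-1}(A_b)$ has full measure. Since
$\mu\circ\tau_v^{-1}\ll\mu$, so does $E:=\bigcap_v\tau_v^{-1}(E_0)$, where $v$
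runs over all finite words, including the empty one. We have
$\tau_b(E)\subset E\cap A_b$. It follows that the nonempty sets $\tau_v(E)$,
$v\in B^k$, are pairwise disjoint, so the maps $\tau_v$ are distinct.
\end{proof}

\begin{remark}
The first application in \cite{DHJ09} is a pair of identities for $\hat\mu$
\cite[Proposition 3.8]{DHJ09}. Since $f_b=\chi_{\tau_b(E)}$ $\mu$-a.e., the
computation given there is valid with $\tau_b(E)$ in place of $\tau_b(X)$.
\end{remark}

\subsection{The closed pieces}

We now ask when $E$ can be replaced by $X$. The volume argument in (ii) below is
standard for self-affine tiles. The link in (iii) between overlap and the number
of codings is in the spirit of \cite[Section 1.4]{Ki01}.

\begin{proposition}\label{prS}
Let $\mu$ be spectral. Each of the following conditions implies \eqref{S}, and
the first is equivalent to it.
\begin{enumerate}
\item[(i)] Property \eqref{eqlt} holds for all $t\in B-B$.
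\item[(ii)] The measure $\mu$ is absolutely continuous.
\item[(iii)] $\liminf_kM_k/k=0$, where
$M_k:=\sup_{y\in\br^n}\#\bigl(B_k\cap(y-X)\bigr)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E$ be as in Corollary \ref{corE}.

(i) The measure $\mu_b$ is carried by $\tau_b(X)$, and
$\mu_b(\tau_c(X))=\frac1N\mu(X+c-b)$. Hence \eqref{S} is equivalent to
\begin{equation}\label{eqnull}
\mu(X-t)=0,\quad(t\in B-B,\ t\neq0).
\end{equation}
Assume (i), let $t=b-c\neq0$, and put $O:=E\cap(X-t)$. Since
$\tau_c(O+t)=\tau_b(O)$ misses $\tau_c(E)$, we have $O+t\subset X\setminus E$.
Therefore $\mu(X-t)=\mu(O)=\mu(O+t)=0$. Conversely, assume \eqref{eqnull}. If
$0\neq t\in B-B$ and $O,O+t\subset X$, then $O\subset X-t$ and $O+t\subset X+t$
are both null.

(ii) Write $|\cdot|$ for Lebesgue measure. We have $0<|E|<\infty$, and $E$
contains $N$ disjoint sets of measure $|E|/|\det R|$. So $N\leq|\det R|$, and
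$$\sum_b|\tau_b(X)|\leq|X|=\Bigl|\bigcup_b\tau_b(X)\Bigr|.$$
The pairwise intersections are thus Lebesgue null, hence $\mu$-null.

(iii) Let $Y:=\bigcup_{b\neq c}\tau_b(X)\cap\tau_c(X)$, and fix
$\omega\in B^{\bn}$. If $0\leq j<k$ and $x_j\in Y$, then $x_j\in\tau_c(X)$ for
some $c\neq\omega_{j+1}$. So $x_0\in\tau_v(X)$ for a word $v\in B^k$ which first
differs from $\omega$ in place $j+1$. Different indices $j$ give different words,
and hence, by Corollary \ref{corE}, different points $d_v\in R^kx_0-X$. Thus
$\sum_{j<k}\chi_Y(x_j)\leq M_k$. Integrating over $\omega$ gives
$k\mu(Y)\leq M_k$, so $\mu(Y)=0$.
\end{proof}

\begin{remark}
If $R$ is an integer matrix and $B\subset\bz^n$, then $B_k\subset\bz^n$, so $M_k$
is bounded and (iii) applies. The numbers $M_k$ are also bounded under the open
set condition, because the translates of the open set by $B_k$ are then disjoint.
This is how \eqref{S} follows from \cite{OSC26,LW26} when $n\leq2$.
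\end{remark}

The topological counterpart of \eqref{S} needs no extra hypothesis. The count in
the next proof is an elementary form of the relation between conditional entropy
and dimension due to Feng and Hu \cite{FH09}; compare \cite{WT26a}.

\begin{proposition}\label{prtop}
If $\mu$ is spectral and $b\neq c$, then $\tau_b(X)\cap\tau_c(X)$ is nowhere dense
in $X$.
\end{proposition}

\begin{proof}
Suppose this closed set has an interior point relative to $X$. That point has a
coding which starts with $b$, and a long enough prefix $w\in B^l$ of it satisfies
$\tau_w(X)\subset\tau_c(X)$. Order $B$ so that $c<b$. The lexicographically least
coding of a point of $X$ cannot contain $w$. Hence, for $k=lm$, the set $X$ is
covered by $(N^l-1)^m$ translates of $R^{-k}X$, which we call cells.

Let $0<\epsilon<1/4$, and choose a compact set $K\subset E$ with
$\mu(K)>1-\epsilon$. The sets $\tau_a(K)$, $a\in B$, are at mutual distance at
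least some $\delta>0$. Fix $q$ with $\diam(R^{-i}X)<\delta$ for all $i\geq q$, and
take $k>q$. To each $\omega$ attach the following data: a cell containing $x_0$;
the set $J:=\{1\leq j\leq k\,|\,x_j\notin K\}$; and the digits $\omega_j$ with
$j\in J$ or $k-q<j\leq k$.

These data determine $\omega_1\dots\omega_k$. Indeed, suppose that
$\omega,\omega'$ have the same data and first differ in place $j\leq k$. Then
$j\notin J$ and $j\leq k-q$. So $x_{j-1}\in\tau_{\omega_j}(K)$ and
$x'_{j-1}\in\tau_{\omega'_j}(K)$, while
$x_{j-1}-x'_{j-1}=R^{j-1}(x_0-x_0')$ has length less than $\delta$. This is
impossible.

By Markov's inequality, $\#J\leq2\epsilon k$ with probability at least $1/2$. The
sequences with this property have at least $N^k/2$ different prefixes of length
$k$. Counting their data gives
$$\frac{N^k}{2}\leq(N^l-1)^m\,N^{q+2\epsilon k}\sum_{i\leq2\epsilon k}\binom ki.$$
The last sum is at most $e^{kH(2\epsilon)}$, where
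$H(s):=-s\log s-(1-s)\log(1-s)$. Take $k$-th roots, let $m\to\infty$, and then let
$\epsilon\to0$. We obtain $N\leq(N^l-1)^{1/l}$, a contradiction.
\end{proof}

This gives the second application in \cite{DHJ09}.

\begin{corollary}
For $\frac12<\rho<1$, the Bernoulli convolution defined by
$\tau_\pm(x)=\rho x\pm1$ is not spectral.
\end{corollary}

\begin{proof}
Here $X=[-\frac1{1-\rho},\frac1{1-\rho}]$, and both $\tau_+(X)$ and $\tau_-(X)$
contain a neighborhood of $0$. Apply Proposition \ref{prtop}.
\end{proof}

By Theorem \ref{thmain}, a positive answer to the following purely geometric
question would give \cite[Theorem 3.4]{DHJ09} as printed. We have not been able to
settle it.

\begin{question}
Does \eqref{W} imply \eqref{S} for every affine IFS with equal weights?
\end{question}

\end{document}
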